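\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Bo}{\hat{\mathcal{B}}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Existence of kernel functions for moment summability]{Existence of kernel functions for generalized moment summability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A strongly regular sequence $\M$ is known to have kernel functions for $\M$-summability when it admits a nonzero proximate order. We prove that this condition is also necessary. More generally, we determine the openings that the sectors of a Laplace kernel and of its companion Borel kernel can have, and we describe the corresponding moment functions. The proof rests on two-sided estimates for the moment function in a half-plane, which come from an integral representation of the Cauchy kernel and a deformation of the path of integration. As an application, we find the sharp opening in Watson's theorem for strongly regular sequences, and we show that without a proximate order no moment Borel transform characterizes $\M$-summability.
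\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The subject of this work is the range of validity of moment summability methods in Carleman classes. We answer two questions. The first asks which sequences possess the kernel functions on which these methods are built. The second asks, independently of any definition of a kernel, for which sequences summability can be recognized from a formal Borel transform.

In the methods of W. Balser (Section 5.5,~\cite{balser}), the exponential function of the Borel--Laplace procedure is replaced by two functions $e$ and $E$, related by
$$m(s)=\int_0^\infty t^{s-1}e(t)\,dt,\qquad E(z)=\sum_{p\ge0}\frac{z^p}{m(p)}.$$
The function $e$ decays fast in a sector, and the entire function $E$ has to be small outside that same sector. A. Lastra, S. Malek and J. Sanz~\cite{LMaS} carried this scheme from Gevrey sequences over to the strongly regular sequences $\M$ of V. Thilliez~\cite{thilliez}. Their kernels for $\M$-summability live on a sector of opening $\pi\omega(\M)$, the critical opening in Watson's lemma. Such kernels underlie multisummability in Carleman classes~\cite{jkls} and the generalized theory of moment differential equations~\cite{LMiS,LMiS2,LMiS3}.

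The definition of a kernel makes sense for every strongly regular sequence. Kernels have been constructed when $\M$ admits a nonzero proximate order~\cite{sanz,LMaS,jss17}, and there are strongly regular sequences which do not admit one~\cite{jss17}. As far as we know, it has remained open whether any of these sequences has a kernel, and the proximate order is a standing hypothesis in the works just quoted. The flat functions of~\cite{thilliez} provide a function $e$ for every strongly regular sequence, on a smaller sector and with no information on where $E$ is small. A. Kiro and M. Sodin~\cite{kirosodin} obtain the asymptotics of both functions from a moment function which is assumed to be analytic and regular in an angle; see also~\cite{kiro} for related summation methods.

We settle the existence problem in a more general form. Let $M(t)$ be the function associated with $\M$, and let $0<\alpha,\beta<2$. Our first main result (Theorem~\ref{teoexist}) says that there are kernels with $e$ decaying in a sector of opening $\alpha\pi$, and $E$ bounded away from a sector of opening $\beta\pi$, if and only if
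\begin{equation}\label{test}
C^{-1}h^{1/\beta}\le\liminf_{t\to\infty}\frac{M(ht)}{M(t)}\le\limsup_{t\to\infty}\frac{M(ht)}{M(t)}\le Ch^{1/\alpha},\qquad h\ge1,
\end{equation}
with a constant $C$ independent of $h$. The case $\alpha=\beta$ shows that \emph{kernels for $\M$-summability exist if and only if $\M$ admits a nonzero proximate order} (Corollary~\ref{coroprox}). We also characterize the moment functions of the kernels with power decay (Theorem~\ref{teoest}). Moreover, the moments of every kernel for $\M$-summability turn out to have regularly varying quotients (Corollary~\ref{cororv}).

The method comes from the work of A. Lastra, S. Michalik and M. Suwi\'nska (Theorem 3,~\cite{LMiS}, which builds on~\cite{michalik}). They write the Cauchy kernel as an integral of $E$ against $e$ in order to represent moment derivatives. Then they deform the path into an arc, with radius adjusted to the growth of $E$, and rays on which the decay of $E$ can be used. We apply this device to the powers $z^{-s}$ with a complex exponent, and let the radius depend on $\re s$. The outcome is a lower bound for $|m(s)|$ in a whole half-plane, to be set against the upper bound given by $e$. The harmonic function $\log|m|$ is then controlled on a vertical line, and this dictates its growth along the real axis.

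The second main result concerns the Borel--Laplace method itself. A moment Borel transform can handle all functions with an $\M$-asymptotic expansion on sectors of opening larger than $\beta\pi$ exactly when the first inequality in (\ref{test}) holds (Theorem~\ref{teowatson}). This yields a Borel--Laplace summation for sequences with no proximate order. On the other hand, if $\omega(\M)<2$ and there is no nonzero proximate order, then no sequence at all defines a Borel transform that characterizes $\M$-summability (Theorem~\ref{teonogo}). So the obstruction cannot be removed by changing the definition of a kernel.

After fixing the notation in Section~\ref{secnot}, we study condition (\ref{test}) in Section~\ref{secseq}. The estimates for the moment function and the existence theorem are proved in Section~\ref{secker}. Section~\ref{secapp} contains the application to the Borel--Laplace method.

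\section{Notation}\label{secnot}

We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The open disc with center $0$ and radius $r$ is $D(0,r)$, and $\mathcal{O}(U)$ is the space of holomorphic functions in $U$.

The sector $S_d(\theta)$ consists of the points of the Riemann surface of the logarithm with $|\arg z-d|<\theta/2$. If $\theta<2\pi$, we view it as a subset of $\C$. The symbol $\hat S_d$ denotes the union of such a sector with a disc $D(0,r)$. A sectorial region $G_d(\theta)$ is a subdomain of $S_d(\theta)$ which, for each $\theta'<\theta$, contains all points of $S_d(\theta')$ of small enough modulus.

For $R>0$ and $0<\phi\le\pi$, the path $\Gamma(R,\phi)$ comes from infinity along $\arg z=-\phi$, follows the circle $|z|=R$ counterclockwise, and returns to infinity along $\arg z=\phi$.

We always write $s=\sigma+i\tau$ with $\sigma,\tau\in\R$. The letter $e$ is reserved for kernels, and $\ee=\exp(1)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants for large values of the variable. Constants denoted by $C$ may change from line to line.

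\section{On kernel functions and their moments}

\subsection{Strongly regular sequences and their growth}\label{secseq}

\begin{defin}
Let $\M=(M_p)_{p\ge0}$ be a positive sequence with $M_0=1$, and put $\mu_p=M_p/M_{p-1}$ for $p\in\N$. The sequence is \textit{strongly regular} if $(\mu_p)$ is nondecreasing and, for some $A>0$,
$$M_{p+q}\le A^{p+q}M_pM_q,\qquad \sum_{j\ge p}\frac1{j\mu_j}\le\frac{A}{\mu_p},\qquad p,q\in\N.$$
\end{defin}

It is known (see~\cite{jssind}) that a sequence with nondecreasing quotients is strongly regular if and only if there are $0<a\le b$ and $K\ge1$ with
\begin{equation}\label{orv}
K^{-1}(q/p)^a\le\mu_q/\mu_p\le K(q/p)^b,\qquad 1\le p\le q.
\end{equation}
Throughout the paper $\M$ is strongly regular. We use freely that $\mu_1\le\mu_p\le C^p$ and $\log M_p=O(p\log p)$. A sequence $(m(p))_{p\ge0}$ of complex numbers is called \textit{equivalent} to $\M$ if $C^{-p-1}M_p\le|m(p)|\le C^{p+1}M_p$ for all $p\in\N_0$. We put
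$$M(t)=\sup_{p\ge0}\log\frac{t^p}{M_p}=\sum_{\mu_j\le t}\log\frac t{\mu_j},\qquad \omega(\M)=\liminf_{p\to\infty}\frac{\log\mu_p}{\log p}.$$
One has $1/\omega(\M)=\limsup_{t\to\infty}\log M(t)/\log t$ (Theorem 3.4,~\cite{sanz}).

\begin{lemma}\label{lemabasic}
We have $\exp M(\mu_p)=\mu_p^p/M_p$, $M(\mu_p)\asymp p$ and $M_p^{1/p}\asymp\mu_p$. Moreover, there are $K_1,t_0>0$ such that
$$K_1^{-1}h^{1/b}\le M(ht)/M(t)\le K_1h^{1/a},\qquad h\ge1,\ t\ge t_0.$$
\end{lemma}
\begin{proof}
The identity is just $M(\mu_p)=\sum_{j\le p}\log(\mu_p/\mu_j)$. By (\ref{orv}), the $j$-th term lies between $0$ and $\log K+b\log(p/j)$, and it is at least $1$ when $j/p$ is below a fixed positive constant. Hence $M(\mu_p)\asymp p$, and $\mu_p/M_p^{1/p}=\exp(M(\mu_p)/p)\asymp1$. Finally, let $\mu_p\le t<\mu_{p+1}$ and $\mu_q\le ht<\mu_{q+1}$, with $t$ large. Then $h$ is comparable to $\mu_q/\mu_p$ and $M(ht)/M(t)$ is comparable to $q/p$, so (\ref{orv}) applies.
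\end{proof}

\begin{defin}
Let $\alpha,\beta>0$. We call $\M$ \textit{$(\alpha,\beta)$-regular} if (\ref{test}) holds for some $C\ge1$.
\end{defin}

This forces $\alpha\le\beta$. By Lemma~\ref{lemabasic}, every strongly regular sequence is $(a,b)$-regular. The next lemma is a variant of the representation theorems of regular variation (Chapter 2,~\cite{bgt}); for $\alpha=\beta$ compare with~\cite{jss17}.

\begin{lemma}\label{lemareg}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $\M$ is $(\alpha,\beta)$-regular.
\item[(b)] $M(t)\asymp V(t)$ for a positive $C^1$ function $V$ such that all limit points of $tV'(t)/V(t)$ as $t\to\infty$ lie in $[1/\beta,1/\alpha]$.
\item[(c)] $\mu_p\asymp\lambda(p)$ for a positive $C^1$ function $\lambda$ such that all limit points of $t\lambda'(t)/\lambda(t)$ as $t\to\infty$ lie in $[\alpha,\beta]$.
\end{itemize}
Here the limit points are taken in $[-\infty,\infty]$.
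\end{lemma}
\begin{proof}
Statements (b) and (c) correspond to each other by taking $\lambda$ and $V$ to be mutually inverse near infinity. Indeed, $\mu_p\asymp\lambda(p)$ is then equivalent to $V(\mu_p)\asymp p$, and this is equivalent to $V\asymp M$ by Lemma~\ref{lemabasic} and $\mu_{p+1}\asymp\mu_p$. It is clear that (b) implies (a).

Assume (a), and put $F(x)=\log M(\ee^x)$. There is $L>0$ such that for each $n\in\N$ one can find $x_n$ with
$$y/\beta-L\le F(x+y)-F(x)\le y/\alpha+L,\qquad x\ge x_n,\ 0\le y\le n.$$
For integer $y$ this follows from (\ref{test}), and for other $y$ from the monotonicity of $F$. Divide $[x_1,\infty)$ into consecutive intervals $I_j$ of integer lengths $n_j$, which tend to infinity so slowly that $I_j\subseteq[x_{n_j},\infty)$. Let $\varepsilon=L/n_j$ on $I_j$, and define, with oriented integrals,
$$\ell(x,x')=\max\left\{\int_x^{x'}\Big(\frac1\alpha+\varepsilon\Big),\ \int_x^{x'}\Big(\frac1\beta-\varepsilon\Big)\right\}.$$
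Any interval is made of whole intervals $I_j$ and at most two pieces of them. Adding the above inequalities, we get $F(x')\le F(x)+\ell(x,x')+2L$ for all $x,x'\ge x_1$. So $G(x')=\inf_{x\ge x_1}(F(x)+\ell(x,x'))$ satisfies $F-2L\le G\le F$. Since $\ell$ obeys the triangle inequality, $G(x'')-G(x')\le\ell(x',x'')$ for all $x',x''\ge x_1$. Thus $G$ is Lipschitz, with $1/\beta-\varepsilon\le G'\le1/\alpha+\varepsilon$ almost everywhere. The function $V(t)=\exp\int_0^1G(y+\log t)\,dy$ satisfies (b).
\end{proof}

A \textit{nonzero proximate order} is a continuous, piecewise $C^1$ function $\rho(t)$ which has a finite positive limit at infinity and satisfies $t\rho'(t)\log t\to0$. The sequence $\M$ \textit{admits} it if $M(t)\asymp t^{\rho(t)}$, see~\cite{jss17}.

\begin{lemma}\label{lemaprox}
$\M$ admits a nonzero proximate order if and only if it is $(\omega(\M),\omega(\M))$-regular.
\end{lemma}
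\begin{proof}
If $\M$ admits $\rho$, then $\rho(t)\to1/\omega(\M)$, and $V(t)=t^{\rho(t)}$ satisfies $V(ht)/V(t)\to h^{1/\omega(\M)}$. This gives (\ref{test}). Conversely, take $V$ as in Lemma~\ref{lemareg} and put $\rho=\log V/\log t$. Both $\rho$ and $tV'/V$ tend to $1/\omega(\M)$, so $t\rho'\log t=tV'/V-\rho\to0$.
\end{proof}

\subsection{Pairs of kernels and the existence theorem}\label{secker}

\begin{defin}\label{defpair}
Let $0<\alpha,\beta<2$. Two functions $e,E$ form a \textit{pair of type $(\alpha,\beta)$} for $\M$ if the following conditions hold:
\begin{enumerate}
\item $e\in\mathcal{O}(S_0(\alpha\pi))$ is real on the positive axis, and $e(t)/t$ is integrable on $(0,1)$. For each $0<\theta<\alpha\pi/2$ there are $c,k>0$ with
\begin{equation}\label{edecay}
|e(z)|\le c\exp(-M(|z|/k)),\qquad|\arg z|\le\theta.
\end{equation}
\item $E$ is entire, and it is bounded on $\{\phi\le|\arg z|\le\pi\}$ for each $\beta\pi/2<\phi<\pi$. There are $\tilde c,\tilde k>0$ with
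\begin{equation}\label{Egrowth}
|E(z)|\le\tilde c\exp M(|z|/\tilde k),\qquad z\in\C.
\end{equation}
\item The \textit{moment function} $m(s)=\int_0^\infty t^{s-1}e(t)\,dt$ does not vanish on $\N_0$, and $E(z)=\sum_{p\ge0}z^p/m(p)$.
\end{enumerate}
The pair is \textit{strong} if there is $\delta_0>0$ such that, in the respective closed sectors above, $e(z)=O(|z|^{\delta_0})$ as $z\to0$ and $E(z)=O(|z|^{-\delta_0})$ as $z\to\infty$.
\end{defin}

\textbf{Remark:} Let $\omega(\M)<2$. The definitions of \textit{kernel functions for $\M$-summability} in~\cite{LMaS,jkls,LMiS} differ slightly. They ask that $e$ be positive or just real on the positive axis, and they impose either local uniform integrability or power decay on $e$ at $0$ and on $E$ at $\infty$. A strong pair of type $(\omega(\M),\omega(\M))$ with $e>0$ on the positive axis satisfies all of them.

Conversely, each of these definitions gives a pair of that type. The only point to check is that $E$ is bounded when one assumes $\int_0^{t_0}\sup_{z\in U}|E(z/t)|\,dt/t<\infty$ for a neighborhood $U$ of each point of the complementary sector. Choose a smaller neighborhood $U'$ and $\kappa>1$ with $[1,\kappa]U'\subseteq U$. For $z\in U'$ and $t_1\le t_0/\kappa$, the part of the integral over $[t_1,\kappa t_1]$ is at least $|E(z/t_1)|\log\kappa$. Compactness of the set of directions gives the claim.

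\vspace{0.3cm}

The starting point is the representation of the Cauchy kernel that lies behind Theorem 3 of~\cite{LMiS} (see also Section 5.5,~\cite{balser}). We check that it does not require $\alpha=\beta$.

\begin{lemma}\label{lemacauchy}
For every pair of type $(\alpha,\beta)$ there is $r_0\in(0,1)$ such that
\begin{equation}\label{cauchy}
\int_0^\infty E(x\xi)e(\xi)\frac{d\xi}{\xi}=\frac1{1-x},\qquad x\in D(0,r_0)\cup S_\pi((2-\beta)\pi).
\end{equation}
Moreover, $\max_{|x|\le r_0}|E(x\xi)e(\xi)|/\xi$ is integrable on $(0,\infty)$.
\end{lemma}
\begin{proof}
Let $0\le\theta<\alpha\pi/2$, $\sigma\ge1/2$ and $p=\lceil\sigma\rceil$. On the rays $\arg z=\pm\theta$, (\ref{edecay}) gives both $|e(z)|\le c$ and $|e(z)|\le ck^{p+1}M_{p+1}|z|^{-p-1}$. Using the first bound for $|z|\le1$ and the second for $|z|\ge1$, we get
\begin{equation}\label{absmom}
\int_0^\infty t^{\sigma-1}|e(t\ee^{\pm i\theta})|\,dt\le C^{1+\sigma}M_{\lceil\sigma\rceil}.
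\end{equation}
Cauchy's inequality on the circle $|z|=\tilde k\mu_p$ and (\ref{Egrowth}) give $|m(p)|^{-1}\le\tilde c\,\tilde k^{-p}/M_p$. Therefore
$$\sum_{p\ge0}\frac{r_0^p}{|m(p)|}\int_0^\infty\xi^{p-1}|e(\xi)|\,d\xi<\infty$$
for small $r_0$. This proves the last assertion, and termwise integration proves (\ref{cauchy}) in the disc. The integral is holomorphic in $S_\pi((2-\beta)\pi)$, since $E$ is bounded on closed subsectors. So the identity extends to this sector.
\end{proof}

For kernels of $\M$-summability, formula (\ref{hankel}) below is the known rule for the Borel transform of a power~\cite{balser,LMaS}. What we need are the estimates that follow from it.

\begin{theo}\label{teoest}
Let $0<\alpha,\beta<2$.
\begin{enumerate}
\item The moment function of a pair of type $(\alpha,\beta)$ has no zeros for $\sigma>0$. In this half-plane,
\begin{equation}\label{hankel}
\frac1{m(s)}=\frac1{2\pi i}\int_{\Gamma(R,\phi)}E(z)z^{-s-1}\,dz,\qquad R>0,\quad\beta\pi/2<\phi\le\pi.
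\end{equation}
\item For all $0<\theta<\alpha\pi/2$ and $\phi>\beta\pi/2$ there is $C\ge1$ such that, for $\sigma\ge1/2$,
\begin{equation}\label{twosided}
C^{-1-\sigma}M_{\lceil\sigma\rceil}\,\ee^{-\phi|\tau|}\le|m(s)|\le C^{1+\sigma}M_{\lceil\sigma\rceil}\,\ee^{-\theta|\tau|}.
\end{equation}
\item A function $m$ is the moment function of a strong pair of type $(\alpha,\beta)$ if and only if, for some $\delta\in(0,1)$, it is holomorphic near the half-plane $\sigma\ge-\delta$, real on the real axis, and satisfies the second statement in the whole range $\sigma\ge-\delta$. In this case (\ref{hankel}) also holds for $\sigma=0$.
\end{enumerate}
\end{theo}
\begin{proof}
Denote the right-hand side of (\ref{hankel}) by $\psi(s)$. It is holomorphic for $\sigma>0$, and by Cauchy's theorem it does not depend on $R$ or $\phi$. Let $0<\sigma<1$. The integral of $z^{-s-1}$ along the path vanishes, so we may replace $E$ by $E-E(0)$. Taking $\phi=\pi$ and letting $R\to0$, we find
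$$\psi(s)=-\frac{\sin\pi s}{\pi}\int_0^\infty\big(E(-x)-E(0)\big)x^{-s-1}\,dx.$$
Multiply by the integral defining $m(s)$ and substitute $x=y\xi$. The double integral converges absolutely. By (\ref{cauchy}) and $E(0)m(0)=1$,
\begin{align*}
m(s)\psi(s)&=-\frac{\sin\pi s}{\pi}\int_0^\infty y^{-s-1}\int_0^\infty\big(E(-y\xi)-E(0)\big)e(\xi)\frac{d\xi}{\xi}\,dy\\
&=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{y^{-s}}{1+y}\,dy=1.
\end{align*}
The first statement follows by analytic continuation.

We turn to the second statement. Rotating the ray of integration gives
$$m(s)=\ee^{\pm i\theta s}\int_0^\infty t^{s-1}e(t\ee^{\pm i\theta})\,dt.$$
With the sign of $\tau$, this and (\ref{absmom}) prove the upper bound. For the lower bound we may assume $\phi<\pi$. Put $p=\lceil\sigma\rceil$, and deform the path in (\ref{hankel}) so that $R=\tilde k\mu_p$. Along it, $|z^{-s}|\le|z|^{-\sigma}\ee^{\phi|\tau|}$. On the arc $|E|\le\tilde c\,\mu_p^p/M_p$, and on the rays $E$ is bounded. Since $\mu_p^p/M_p\ge1$ and $\sigma\ge1/2$,
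$$|\psi(s)|\le C\ee^{\phi|\tau|}R^{-\sigma}\frac{\mu_p^p}{M_p}=C\ee^{\phi|\tau|}\frac{\tilde k^{-\sigma}\mu_p^{p-\sigma}}{M_p}\le\frac{C^{1+\sigma}\ee^{\phi|\tau|}}{M_p}.$$
This proves (\ref{twosided}).

Suppose now that the pair is strong, and let $0<\delta<\min\{\delta_0,1\}$. The integrals for $m$ and $\psi$ converge for $\sigma>-\delta_0$, and $m\psi=1$ there. For $-\delta\le\sigma\le1/2$, the same rotation and the choice $R=1$ give $|m(s)|\le C\ee^{-\theta|\tau|}$ and $|\psi(s)|\le C\ee^{\phi|\tau|}$. So the conditions in the third statement are necessary.

Conversely, let $m$ satisfy these conditions. Define
\begin{equation}\label{invmellin}
e(z)=\frac1{2\pi i}\int_{\re s=\sigma}m(s)z^{-s}\,ds,\qquad E(z)=\sum_{p\ge0}\frac{z^p}{m(p)}.
\end{equation}
The integral converges in $S_0(\alpha\pi)$ and does not depend on $\sigma\ge-\delta$. On each closed subsector it is bounded by $C^{2+\sigma}M_{\lceil\sigma\rceil}|z|^{-\sigma}$. The values $\sigma\in\N_0$ give (\ref{edecay}), and $\sigma=-\delta$ gives $e(z)=O(|z|^\delta)$. The function $e$ is real on the positive axis, and by Mellin inversion its moment function is $m$. The lower bound in (\ref{twosided}) at the integers gives (\ref{Egrowth}).

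It remains to estimate $E(-y)$ for $|\arg y|\le\pi-\phi$, where $\beta\pi/2<\phi<\pi$. Use (\ref{twosided}) with some $\phi'\in(\beta\pi/2,\phi)$. On the lines $\sigma=-\delta$ and $\sigma\in\N_0+\frac12$, and also for $|\tau|\ge1$, it gives
$$\left|\frac{\pi}{\sin\pi s}\frac{y^s}{m(s)}\right|\le\frac{C^{1+\sigma}|y|^\sigma}{M_{\lceil\sigma\rceil}}\,\ee^{-(\phi-\phi')|\tau|}.$$
Since $M_p^{1/p}\to\infty$, we may push the line $\sigma=-\delta$ to the right and collect the residues. This yields Lindel\"of's representation
$$E(-y)=-\frac1{2\pi i}\int_{\re s=-\delta}\frac{\pi}{\sin\pi s}\frac{y^s}{m(s)}\,ds=O(|y|^{-\delta}).$$
Hence $e,E$ form a strong pair of type $(\alpha,\beta)$.
\end{proof}

\begin{theo}\label{teoexist}
Let $\M$ be strongly regular and $0<\alpha,\beta<2$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] There is a pair of type $(\alpha,\beta)$ for $\M$.
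\item[(ii)] $\M$ is $(\alpha,\beta)$-regular.
\item[(iii)] There is a strong pair of type $(\alpha,\beta)$ for $\M$ with $e>0$ on the positive axis.
\end{enumerate}
\end{theo}
\begin{proof}
The implication (iii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(ii). By Theorem~\ref{teoest}, there is a holomorphic branch $g(s)=\log m(1+s)$ for $\sigma>-1$, and
$$|\re g(s)|\le C(1+|s|)\log(2+|s|),\qquad\sigma\ge-1/2.$$
For $\sigma\ge0$, the gradient estimate for harmonic functions on the disc with center $s$ and radius $\sigma+1/2$ gives $|g'(s)|\le C(1+|s|)\log(2+|s|)/(1+\sigma)$. Integrating from $0$ to $|s|$ along the real axis, and then along a circular arc, we obtain
\begin{equation}\label{ggrowth}
g(s)=O(|s|\log^2|s|),\qquad\sigma\ge0,\ s\to\infty.
\end{equation}

Fix $x>0$ and integrate $g(s)/(s^2-x^2)^2$ along the imaginary axis. By (\ref{ggrowth}), the path can be closed in the right half-plane. The only pole there is $s=x$, with residue $\frac1{4x}\frac{d}{dx}\big(g(x)/x\big)$. Put $\lambda(x)=|m(1+x)|^{1/x}$. Taking real parts, we arrive at the formula of Carleman type
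\begin{equation}\label{carleman}
\frac{x\lambda'(x)}{\lambda(x)}=\frac{2x^2}{\pi}\int_{-\infty}^\infty\frac{-\log|m(1+i\tau)|}{(\tau^2+x^2)^2}\,d\tau.
\end{equation}
By (\ref{twosided}), the numerator lies between $\theta|\tau|-C$ and $\phi|\tau|+C$. The integrals over $\R$ of $|\tau|(\tau^2+x^2)^{-2}$ and of $(\tau^2+x^2)^{-2}$ equal $x^{-2}$ and $\pi/(2x^3)$, respectively. Hence
$$\frac{2\theta}\pi-\frac Cx\le\frac{x\lambda'(x)}{\lambda(x)}\le\frac{2\phi}\pi+\frac Cx.$$
As $\theta<\alpha\pi/2$ and $\phi>\beta\pi/2$ are arbitrary, all limit points of $x\lambda'/\lambda$ lie in $[\alpha,\beta]$. Also $\lambda(p)\asymp M_{p+1}^{1/p}\asymp\mu_p$, by (\ref{twosided}) and Lemma~\ref{lemabasic}. Lemma~\ref{lemareg} gives (ii).

\vspace{0.3cm}
(ii)$\Rightarrow$(iii). Take $\lambda$ as in Lemma~\ref{lemareg}. Define $t_j>0$ by $1/t_j=\log(\lambda(j+1)/\lambda(j))$ for large $j$, and arbitrarily for the remaining $j\in\N$. The limit points of $j/t_j$ lie in $[\alpha,\beta]$, and $\sum_{j\le p}1/t_j=\log\mu_p+O(1)$. We use a product of the kind studied by Hirschman and Widder~\cite{hw}:
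\begin{equation}\label{product}
m(s)=\prod_{j\ge1}\frac{\ee^{s/t_j}}{1+s/t_j},\qquad\delta=\tfrac12\min\Big\{1,\min_jt_j\Big\}.
\end{equation}
It is holomorphic for $\sigma>-2\delta$ and positive on the real axis there. We check (\ref{twosided}) for $\sigma\ge-\delta$.

Let $\sigma\ge1$ and $p=\lceil\sigma\rceil$. Since $t_j\asymp j$, both $\sum_{j\le p}\log(1+\sigma/t_j)$ and $\sum_{j>p}\sigma^2/t_j^2$ are $O(p)$. By Lemma~\ref{lemabasic},
$$\log m(\sigma)=\sigma\log\mu_p+O(p)=\log M_p+O(p).$$
On $[-\delta,1]$ the function $\log m$ is bounded. It remains to estimate
$$\Lambda(s):=\log\frac{m(\sigma)}{|m(s)|}=\frac12\sum_{j\ge1}\log\left(1+\frac{\tau^2}{(t_j+\sigma)^2}\right).$$
Recall that $\int_0^\infty\log(1+\tau^2/x^2)\,dx=\pi|\tau|$, and fix $0<\alpha'<\alpha$ and $\beta'>\beta$. For some $j_0$ we have $t_j+\sigma\ge(j-j_0)/\beta'$ when $j>j_0$, and $t_j+\sigma\ge\delta$ for all $j$. Comparison with the integral gives
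$$\Lambda(s)\le\frac{\beta'\pi}2|\tau|+\frac{j_0}2\log\Big(1+\frac{\tau^2}{\delta^2}\Big).$$
In the other direction, $t_j+\sigma\le y+(j-1)/\alpha'$ for all $j$, where $y=\sigma+c_0$ and $c_0\ge1$ is a constant. Using $\log(1+v^2)\le2\sqrt v$ for $v\ge0$, we get for every $\epsilon>0$
$$\Lambda(s)\ge\frac{\alpha'}2\int_y^\infty\log\Big(1+\frac{\tau^2}{x^2}\Big)dx\ge\frac{\alpha'}2\Big(\pi|\tau|-4\sqrt{|\tau|y}\Big)\ge\frac{\alpha'}2\Big((\pi-\epsilon)|\tau|-\frac{4y}\epsilon\Big).$$
These bounds prove (\ref{twosided}). By Theorem~\ref{teoest}, $m$ is the moment function of a strong pair of type $(\alpha,\beta)$.

Finally, we show that $e>0$. The $j$-th factor in (\ref{product}) is the Mellin transform of the nonnegative function $k_j$ which equals $t_j\ee^{-1}x^{t_j}$ for $0<x<\ee^{1/t_j}$ and vanishes elsewhere. Let $m_1$ be the product without its first factor. Then $\tau\mapsto m_1(i\tau)$ is positive definite and decays exponentially. Its inverse Mellin transform $e_1$ is therefore nonnegative and real analytic on $(0,\infty)$, and it is not identically zero. It follows that $e(x)=\int_0^\infty k_1(x/y)e_1(y)\,dy/y>0$ for every $x>0$.
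\end{proof}

\begin{corol}\label{coroprox}
A strongly regular sequence $\M$ has kernel functions for $\M$-summability if and only if it admits a nonzero proximate order.
\end{corol}
\begin{proof}
If $\omega(\M)<2$, combine Theorem~\ref{teoexist} for $\alpha=\beta=\omega(\M)$ with Lemma~\ref{lemaprox} and the remark after Definition~\ref{defpair}. If $\omega(\M)\ge2$, a kernel is by definition obtained by ramification from a kernel for $(M_p^{1/q})_{p\ge0}$, where $q>\omega(\M)/2$ (Remark 6.3,~\cite{sanzsurvey}). The function associated with this sequence is $M(t^q)/q$. So it admits a nonzero proximate order if and only if $\M$ does.
\end{proof}

The regularity obtained so far refers to $\M$ up to equivalence. The moments themselves satisfy an exact asymptotic law, which applies in particular to the kernels for Gevrey sequences.

\begin{corol}\label{cororv}
Let $m$ be the moment function of a pair of type $(\alpha,\alpha)$. Then $s(\log m)''(s)\to\alpha$ as $s\to\infty$, uniformly in each sector $|\arg s|\le\theta<\pi/2$. In particular,
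$$\frac{m(p+1)m(p-1)}{m(p)^2}=1+\frac\alpha p+o\Big(\frac1p\Big),$$
so the quotients $m(p)/m(p-1)$ are regularly varying with index $\alpha$.
\end{corol}
\begin{proof}
Let $g$ be as in the proof of Theorem~\ref{teoexist}, and let $\re s>0$. By (\ref{ggrowth}) and Cauchy's formula, the integral of $g(iy)(s-iy)^{-3}$ over $y\in\R$ equals $\pi g''(s)$, and that of $\overline{g(iy)}(s-iy)^{-3}$ vanishes. Thus
$$g''(s)=\frac2\pi\int_{-\infty}^\infty\frac{\log|m(1+iy)|}{(s-iy)^3}\,dy.$$
By (\ref{twosided}), the numerator is $-\alpha\pi|y|/2+o(|y|)$. The main term contributes $\alpha/s$, because $\int_\R|y|(s-iy)^{-3}dy=-1/s$. The error contributes $o(1/|s|)$, because $|s-iy|$ is comparable to $|s|+|y|$ in the sector. The last formula is obtained by taking the second difference of $\log m$ at $p$.
\end{proof}

\begin{example}\label{exosc}
Let $\lambda(t)=t^{1+\frac14\sin\log\log t}$ and $\mu_p=\lambda(p+2)$. Then
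$$\frac{t\lambda'(t)}{\lambda(t)}=1+\frac{\sqrt2}4\sin\Big(\log\log t+\frac\pi4\Big),$$
so $\M$ is strongly regular, with $\omega(\M)=3/4$. For fixed $h>1$, the lower and upper limits of $\lambda(ht)/\lambda(t)$ are $h^{1-\sqrt2/4}$ and $h^{1+\sqrt2/4}$. By Lemma~\ref{lemareg} and Theorem~\ref{teoexist}, pairs of type $(\alpha,\beta)$ exist exactly when $\alpha\le1-\sqrt2/4$ and $\beta\ge1+\sqrt2/4$. In particular, there is no kernel for $\M$-summability.
\end{example}

\section{Application: The Borel--Laplace method in Carleman classes}\label{secapp}

We now drop all assumptions on kernels and ask what a formal Borel transform can achieve.

A function $u\in\mathcal{O}(G_d(\theta))$ has the \textit{$\M$-asymptotic expansion} $\hat u=\sum_{p\ge0}u_pz^p$ if for each $\theta'<\theta$ there are $r,C,A>0$ with
\begin{equation}\label{asym}
\Big|u(z)-\sum_{p<N}u_pz^p\Big|\le CA^NM_N|z|^N,\qquad N\in\N_0,\quad z\in S_d(\theta'),\ |z|\le r.
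\end{equation}
The series $\hat u$ is \textit{$\M$-summable in direction $d$} if this holds for some $u$ and some $\theta>\pi\omega(\M)$. By Watson's lemma, which holds for all strongly regular sequences (Corollary 3.16,~\cite{jss19}), the expansion determines $u$ on such a region. We call $u$ the sum of $\hat u$.

For a sequence $m=(m(p))_{p\ge0}$ of nonzero complex numbers, put
$$\Bo_m\hat u(\zeta)=\sum_{p\ge0}\frac{u_p}{m(p)}\zeta^p.$$
We write $\Bo_m\hat u\in\mathcal{O}^\M_d$ if this series converges near $0$ and extends holomorphically to some $\hat S_d$, with a bound $c\exp M(|\zeta|/k)$.

\begin{theo}\label{teowatson}
Let $\M$ be strongly regular and $0<\beta<2$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] There is a sequence $m$ equivalent to $\M$ such that $\Bo_m\hat u$ continues analytically along $[0,\infty)$ whenever $\hat u$ is the $\M$-asymptotic expansion of a function $u$ on a region $G_0(\theta)$ with $\theta>\beta\pi$.
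\item[(ii)] There is $c>0$ such that $\liminf_{t\to\infty}M(ht)/M(t)\ge ch^{1/\beta}$ for all $h\ge1$.
\end{enumerate}
If they hold, $m$ can be taken to be the sequence of moments of a positive kernel $e$. Then $v=\Bo_m\hat u\in\mathcal{O}^\M_0$ for all $u$ as in (i), and for small $z>0$
\begin{equation}\label{laplace}
u(z)=\int_0^\infty e(\zeta/z)v(\zeta)\frac{d\zeta}\zeta.
\end{equation}
\end{theo}
\begin{proof}
(ii)$\Rightarrow$(i). By Lemma~\ref{lemabasic}, $\M$ is $(\alpha,\beta)$-regular for $\alpha=\min\{a,1\}$. Take the strong pair given by Theorem~\ref{teoexist}. Its moments are equivalent to $\M$, by (\ref{twosided}). Given $u$, fix $\phi$ with $\beta\pi/2<\phi<\min\{\theta/2,\pi\}$, and $r$ such that (\ref{asym}) holds for $|\arg z|\le\phi$ and $|z|\le r$. Define
$$v(\zeta)=\frac1{2\pi i}\int_{\Gamma(R,\phi)}E(\zeta y)u(1/y)\frac{dy}y,\qquad|\arg\zeta|<\phi-\frac{\beta\pi}2.$$
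The integral converges by the decay of $E$, and it does not depend on $R>1/r$. For fixed $R$, (\ref{Egrowth}) shows that $v$ has the required growth on closed subsectors.

Let $\zeta>0$. By (\ref{hankel}), replacing $u(z)$ by $z^p$ in the integral gives $\zeta^p/m(p)$. For large $N$, apply (\ref{asym}) on the path with $R=\tilde k\mu_N/\zeta$:
$$\Big|v(\zeta)-\sum_{p<N}\frac{u_p}{m(p)}\zeta^p\Big|\le CA^NM_NR^{-N}\frac{\mu_N^N}{M_N}=C\Big(\frac{A\zeta}{\tilde k}\Big)^N.$$
So $v$ is the continuation of $\Bo_m\hat u$.

To prove (\ref{laplace}), fix $R>1/r$, let $0<z<r_0/R$, and insert the formula for $v(z\xi)$ into $\int_0^\infty e(\xi)v(z\xi)\,d\xi/\xi$. On the arc, Fubini's theorem applies by Lemma~\ref{lemacauchy}. On the rays it applies because $\int|E(z\xi y)|\,|dy/y|=O(1+|\log\xi|)$ and $e(\xi)=O(\xi^{\delta_0})$ at $0$. By (\ref{cauchy}) and the residue at $y=1/z$, the result is
$$\frac1{2\pi i}\int_{\Gamma(R,\phi)}\frac{u(1/y)}{1-zy}\frac{dy}y=u(z).$$

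\vspace{0.3cm}
(i)$\Rightarrow$(ii). Put $E(z)=\sum_{p\ge0}z^p/m(p)$ and $B(t)=\log\max_{|z|=t}|E(z)|$. Since $m$ is equivalent to $\M$, Cauchy's inequalities and Lemma~\ref{lemabasic} give $c_1M(t)\le B(t)\le c_2M(t)$ for large $t$, with $c_1,c_2>0$.

Fix $\beta<\gamma'<\gamma<2$ and $A>0$. Let $X$ be the Banach space of holomorphic functions on $S=S_0(\gamma'\pi)\cap D(0,1)$ which satisfy the inequality in (\ref{asym}) on all of $S$ with this $A$. The norm is the best constant $C$, and the coefficients $u_p$ depend continuously on $u$. Let $F_n$ be the set of $u\in X$ for which $\Bo_m\hat u$ extends holomorphically to the $1/n$-neighborhood of $[0,1]$, with modulus at most $n$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $X$ by (i). By Baire's theorem one of them is a neighborhood of $0$. So the value of $\Bo_m\hat u$ at $\zeta=1$ is bounded by a constant times $\|u\|_X$.

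Apply this to $u(z)=1/(1-yz)$, where $\gamma\pi/2\le|\arg y|\le\pi$. The remainder of order $N$ is $(yz)^N/(1-yz)$, and $|1-yz|$ is bounded below on $S$, uniformly in $y$. Thus $\|u\|_X\le C\exp M(|y|/A)$. Since $\Bo_m\hat u(\zeta)=E(y\zeta)$, there is $C_A\ge0$ such that
$$\log|E(y)|\le M(|y|/A)+C_A,\qquad\gamma\pi/2\le|\arg y|\le\pi.$$

In the domain $S_0(\gamma\pi)\cap D(0,ht)$, the harmonic measure of the arc at a point of modulus $t$ is at most $\frac4\pi h^{-1/\gamma}$. The maximum principle gives, for $h>1$ and large $t$,
$$c_1M(t)\le B(t)\le M(ht/A)+C_A+\frac{4c_2}\pi h^{-1/\gamma}M(ht).$$
Given $h$, Lemma~\ref{lemabasic} lets us choose $A$ so large that $M(ht/A)\le c_1M(t)/2$ for large $t$. Then $\liminf_{t\to\infty}M(ht)/M(t)\ge\frac{\pi c_1}{8c_2}h^{1/\gamma}$. The constants $c_1,c_2$ depend neither on $h$ nor on $\gamma$, so we may let $\gamma\to\beta$.
\end{proof}

\begin{theo}\label{teonogo}
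Let $\M$ be strongly regular, with $\omega:=\omega(\M)<2$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] There is a sequence $m$ of nonzero complex numbers such that, for every $d\in\R$, a series $\hat u\in\C[[z]]$ is $\M$-summable in direction $d$ if and only if $\Bo_m\hat u\in\mathcal{O}^\M_d$.
\item[(ii)] $\M$ admits a nonzero proximate order.
\end{enumerate}
\end{theo}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is known, with $m$ the sequence of moments of any kernel for $\M$-summability (see~\cite{LMaS} and Theorem 6.18,~\cite{sanzsurvey}).

Assume (i). The geometric series is $\M$-summable in every direction. By compactness, $\sum_pz^p/m(p)$ is entire and satisfies a bound (\ref{Egrowth}), so $|m(p)|\ge C^{-p-1}M_p$. The series $\hat w=\sum_pm(p)z^p$ has Borel transform $1/(1-\zeta)$, so it is $\M$-summable in every direction $d\in(0,2\pi)$. In particular $|m(p)|\le C^{p+1}M_p$. Thus $m$ is equivalent to $\M$, and Theorem~\ref{teowatson} gives the first inequality in (\ref{test}) with $\beta=\omega$. By Lemma~\ref{lemaprox}, it remains to prove the last inequality in (\ref{test}) with $\alpha=\omega$.

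By Watson's lemma, the sums of $\hat w$ in nearby directions agree near $0$. They glue to a function $w$ which has the $\M$-asymptotic expansion $\hat w$ on a sectorial region $G_\pi((2+\omega)\pi)$. Put
$$f(z)=w(1/z)-w(\ee^{2\pi i}/z).$$
The two expansions cancel. So for each $\theta<\omega\pi/2$ the function $f$ is holomorphic and satisfies a bound (\ref{edecay}) for $|\arg z|\le\theta$ and $|z|$ large. In particular, by Lemma~\ref{lemabasic}, there is $c_0>0$ with $\log|f(t)|\le-c_0M(t)$ for large real $t$.

We first show that $f$ is not too small. Fix a large $R$. Apply Cauchy's theorem to $w(z)z^{-p-1}$ on the slit annulus $r<|z|<1/R$, $0<\arg z<2\pi$, and let $r\to0$. This gives the Cauchy--Heine formula
$$2\pi i\,m(p)=\int_R^\infty f(t)t^{p-1}\,dt+O(R^p).$$
Hence $\int_R^\infty|f(t)|t^{p-1}dt\ge c^pM_p$ for some $c>0$ and all large $p$. For $L>1$, the parts of this integral over $t\le\mu_p/L$ and over $t\ge L\mu_p$ are at most
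$$C(\mu_p/L)^p\qquad\hbox{and}\qquad Ck^{2p}M_{2p}(L\mu_p)^{-p},$$
respectively. Both are at most $(C/L)^pM_p$, by Lemma~\ref{lemabasic} and the moderate growth of $\M$. Fix $L$ so large that the middle part is at least $c^pM_p/2$. Then $|f|\ge\exp(-Cp)$ at some point of $[\mu_p/L,L\mu_p]$. Given a large $t$, take the largest $p$ with $L\mu_p\le t$. We obtain a constant $L_1$ such that, for all large $t$, there is a point $x$ with
\begin{equation}\label{point}
t/L_1\le x\le t,\qquad\log|f(x)|\ge-L_1M(t).
\end{equation}

Now fix $0<\gamma<\omega$ and $h\ge1$. For $R_1$ large, $|f|\le1$ on the part of $S_0(\gamma\pi)$ where $\re z^{1/\gamma}>R_1$. The map $\zeta=z^{1/\gamma}-R_1$ takes this domain onto the right half-plane. In the half-plane slit along $[\zeta_1,\infty)$, the harmonic measure of the slit at a point $\zeta\in(0,\zeta_1]$ equals $\frac2\pi\arcsin(\zeta/\zeta_1)\ge\frac2\pi\zeta/\zeta_1$. On the ray $[ht,\infty)$ we have $\log|f|\le-c_0M(ht)$. If $t$ is so large that $x^{1/\gamma}\ge2R_1$, the maximum principle yields
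$$\log|f(x)|\le-\frac{2c_0}\pi M(ht)\frac{x^{1/\gamma}-R_1}{(ht)^{1/\gamma}-R_1}\le-\frac{c_0}\pi M(ht)(L_1h)^{-1/\gamma}.$$
Together with (\ref{point}), this gives
$$\limsup_{t\to\infty}\frac{M(ht)}{M(t)}\le\frac{\pi L_1}{c_0}(L_1h)^{1/\gamma}.$$
The constants $c_0$ and $L_1$ depend neither on $h$ nor on $\gamma$. Letting $\gamma\to\omega$ completes the proof.
\end{proof}

\textbf{Remark:} For $M_p=p!^\alpha$, one can take $t_j=j/\alpha$ in (\ref{product}). The product is then $\Gamma(1+\alpha s)$ times an exponential factor, and we recover the classical Gevrey kernel up to a dilation. Theorem~\ref{teowatson} with $\beta=\alpha$ reduces to Watson's theorem on Borel summation.

\vspace{0.3cm}

\textbf{Remark:} For the sequence in Example~\ref{exosc}, a function is determined by its expansion on every sectorial region of opening larger than $3\pi/4$. Formula (\ref{laplace}) recovers it when the opening exceeds $(1+\sqrt2/4)\pi$. By Theorem~\ref{teowatson}, this opening cannot be lowered for any Borel transform defined by a sequence equivalent to $\M$.

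\vspace{0.3cm}

\textbf{Remark:} The moment derivatives in~\cite{LMiS} are defined for the sequence of moments of a kernel attached to an arbitrary strongly regular sequence. By Corollary~\ref{coroprox}, such a sequence necessarily admits a nonzero proximate order. By Theorem~\ref{teonogo}, the same hypothesis cannot be removed from the Borel description of summability used there.

\end{document}
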